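\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\gS}{g_{\mathbb{S}^{n-1}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Poincar\'e--Einstein limits of Ricci flow with boundary]{Poincar\'e--Einstein metrics as limits of the Ricci flow on compact manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Poincar\'e--Einstein metric of dimension $n\geq3$ is the locally smooth limit, as $t\to\infty$, of a normalized Ricci flow on a compact manifold with boundary. Along the flow the boundary conformal class is fixed and equals the conformal infinity of the limit, and the mean curvature is any given constant greater than $n-1$. No symmetry, stability or nondegeneracy is assumed. For suitable increasing mean curvature, all initial metrics near a large compact piece of the Einstein manifold flow to the complete metric, after a correction in a finite-dimensional space which is trivial in the strictly stable case. We also show that G.~Li's rotationally symmetric flows with bounded mean curvature are stable: if the initial metric and the boundary conformal class are perturbed, the flow converges to the Graham--Lee metric.
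\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Ha} gives a parabolic approach to the Einstein equation. For the Einstein constant $-(n-1)$, the appropriate normalization is
\begin{align}\label{NRF}
\frac{\partial}{\partial t}g=-2(\Ric_g+(n-1)g).
\end{align}
The stability of hyperbolic space, and of other Poincar\'e--Einstein (asymptotically hyperbolic Einstein) metrics, under \eqref{NRF} is the subject of \cite{LY,SSS,Ba,Bah,QSW,BGIM}. In these works the initial metric is already complete.

On a compact manifold $\overline M$ with boundary, short-time existence under various boundary conditions was proved in \cite{Sh,Pu,Gi,Ch}. We use the conditions of Gianniotis \cite{Gi}, which prescribe the mean curvature $H$ and the conformal class of the induced metric $g^T$:
\begin{align}\label{BC}
H(g)=\eta,\qquad [g^T]=[\gamma]\qquad\text{on }\partial M.
\end{align}
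Anderson \cite{An} had shown that they are elliptic for the Einstein equation.

By the theorems of Loewner--Nirenberg \cite{LN} and Aviles--McOwen \cite{AM}, the interior of $\overline M$ carries a complete conformal metric of constant negative scalar curvature. G.~Li \cite{Li} recently found that \eqref{NRF}--\eqref{BC} can also produce a complete metric from a compact one. He started from a geodesic ball in $\Hn$, kept the round conformal class, and let $\eta=\eta(t)$ increase. He proved that the flow converges in the interior to the complete hyperbolic metric. In \cite{Li2} he treated constant multiples of the same initial metric. These proofs rest on maximum principles for the two sectional curvatures of a rotationally symmetric metric, and the limit is always $\Hn$. The general problem that motivates them is stated in the introduction of \cite{Li}. We phrase it as follows.

\begin{question}\label{Q}
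Can the initial and boundary data be chosen so that the solution of \eqref{NRF}--\eqref{BC} converges in the interior to a Poincar\'e--Einstein metric? Which Poincar\'e--Einstein metrics arise in this way?
\end{question}

Let $\overline X$ be a compact connected manifold of dimension $n\geq3$, with interior $X$ and boundary $\Sigma$. A metric $g_+$ on $X$ is \emph{Poincar\'e--Einstein} if $\Ric_{g_+}=-(n-1)g_+$ and $g_+$ has a $C^2$ conformal compactification whose boundary metric lies in a smooth conformal class $[\gamma]$, the \emph{conformal infinity}. Let $\overline M$ be a compact manifold with interior $M$ and boundary $\Sigma$. We say that a solution $g(t)$ on $\overline M$ \emph{converges to $g_+$} if it exists for all $t>0$, has bounded curvature on $\overline M\times[1,\infty)$, and
\begin{align*}
g(t)\to\Theta^*g_+\quad\text{in }C^\infty_{loc}(M)\quad\text{as }t\to\infty,
\end{align*}
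where $\Theta:M\to X$ is a diffeomorphism that extends to a homeomorphism $\overline M\to\overline X$ equal to the identity on $\Sigma$. Note that $g(t)$ itself converges, without time-dependent diffeomorphisms.

Our main theorem answers Question \ref{Q}.

\begin{thm}\label{thmA}
Let $n\geq3$, let $(X,g_+)$ be any Poincar\'e--Einstein manifold with conformal infinity $[\gamma]$, and let $\eta>n-1$ be any constant. Then there is a smooth solution of \eqref{NRF}--\eqref{BC} on $\overline X\times[0,\infty)$ which converges to $g_+$.
\end{thm}

We next describe explicit initial data. Outside a compact set, $g_+=dr^2+e^{2r}\gamma_r$ with $\gamma_r\to\gamma$. Put $M_R=\{r\leq R\}$. Let $Z$ be the finite-dimensional space spanned by the $L^2$ eigentensors, with nonpositive eigenvalue, of
\begin{align*}
P=\nabla^*\nabla-2\mathring{\mathrm{Rm}}
\end{align*}
on $(X,g_+)$. The metric $g_+$ is \emph{strictly stable} if $Z=0$. By Koiso's Bochner formula (see \cite[Chapter 12]{Be} and \cite{Lee}), this holds when $g_+$ has negative sectional curvature, and so for all convex cocompact hyperbolic manifolds.

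We call $\kappa\in C^\infty(\R)$ \emph{admissible} if it vanishes for $t\leq0$, is non-decreasing, has $\kappa'>0$ on some interval $(0,t_0)$, and is bounded together with each of its derivatives. For $r_0>0$ we set
\begin{align}\label{etahat}
\hat\eta(t)=(n-1)\coth r_0+\kappa(t).
\end{align}
As in \cite[Theorem 1.2]{Gi}, a solution \emph{starts from $g_0$} if it is smooth for $t>0$ and tends to $g_0$ in $C^1$ as $t\to0$, modulo diffeomorphisms fixing the boundary. If the data admit a short-time solution that is smooth up to $t=0$, then the solutions below are smooth up to $t=0$, and hence unique.

\begin{thm}\label{thmB}
Let $(X,g_+)$ be as in Theorem \ref{thmA} and let $\kappa$ be admissible. For every small $\mu>0$ there are $\epsilon,R_0>0$ such that the following holds for $r_0\geq R_0$. Let $g_0$ be a smooth metric on $M_{r_0}$ with
\begin{align*}
|\nabla^j(g_0-g_+)|\leq\epsilon e^{-\mu r},\qquad j=0,1,2.
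\end{align*}
Let $\gamma(t)$, $\eta(x,t)$ be smooth boundary data with $[g_0^T]=[\gamma(0)]$ and $H(g_0)=\eta(\cdot,0)$. Suppose that they equal $\gamma$, $\hat\eta$ for $t\geq1$, and differ from them by at most $\epsilon e^{-\mu r_0}$ in $C^2(\Sigma\times[0,1])$. Then there are $z\in Z$ and a solution of \eqref{NRF} with these boundary data which starts from $g_0+\chi_0z$ and converges to $g_+$. Here $\chi_0$ is a fixed cut-off function, equal to $1$ on $M_{r_0-2}$ and to $0$ outside $M_{r_0-1}$.

In particular, if $g_+$ is strictly stable, the conclusion holds for $g_0$ itself.
\end{thm}

One may take $g_0=g_+|_{M_{r_0}}$. Thus a large compact piece of a strictly stable Poincar\'e--Einstein manifold grows back to the whole manifold under the flow. For the hyperbolic ball we need no restriction on the radius. Recall that Graham and Lee \cite{GL} constructed an Einstein metric $g_\gamma$ on the ball for each conformal infinity $[\gamma]$ near the round one; see also \cite{Bi,Lee}.

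\begin{thm}\label{thmC}
Let $n\geq3$, let $(\overline M,g_{-1})$ be a closed geodesic ball of any radius $r_0>0$ in $\Hn$, and let $\kappa$ be admissible. There are $k\in\mathbb N$ and $\epsilon>0$ with the following property. Let $\gamma$ and $g_0$ be smooth metrics on $\mathbb S^{n-1}$ and $\overline M$ with
\begin{align*}
\|\gamma-\gS\|_{C^k}+\|g_0-g_{-1}\|_{C^2}\leq\epsilon,\qquad[g_0^T]=[\gamma],\qquad H(g_0)=\hat\eta(0).
\end{align*}
Then there is a solution of \eqref{NRF}--\eqref{BC} with $\eta=\hat\eta$ which starts from $g_0$ and converges to $g_\gamma$.
\end{thm}

For instance, $g_0$ can be any metric near $g_{-1}$ that equals $dr^2+\sinh^2(r)\gamma$ near the boundary.

\begin{Remark}
In Theorem \ref{thmA} the boundary data do not determine the limit, since the theorem applies to both AdS--Schwarzschild fillings of a product $\mathbb S^1\times\mathbb S^{n-2}$ with small circle \cite{HP}. Our proofs use the limit metric as an input, so they do not give new Einstein metrics. We do not treat unbounded $\eta$, which is allowed in \cite{Li}.
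\end{Remark}

These flows do not stay near a fixed point. The boundary runs off to infinity, and near it the metric stays a definite distance from being Einstein. In Section \ref{sec3} we show that for Li's solutions this boundary layer converges to a travelling wave of a Stefan problem. In Section \ref{sec4} we attach the layer to $g_+$. The wave has a neutral mode at each boundary point, and we remove these modes by letting the background respond to the solution. The main step is a Liouville theorem for the linearized flow on the wave, in Section \ref{sec5}. Since the boundary expands exponentially, an ancient solution must be constant along it, and the remaining one-dimensional problem obeys maximum principles. This works for every $\eta>n-1$. We prove long-time existence in Section \ref{sec6}, identify the limit in Section \ref{sec7}, and prove Theorem \ref{thmC} in Section \ref{sec8}.

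Several of the tools are borrowed. The warping function is used as a coordinate as in \cite{ACK}. The proof of Theorem \ref{thmwave} is a sliding argument of the kind used for reaction--diffusion fronts \cite{BH}, and exponential weights and phase shifts are classical in the stability theory of such fronts \cite{Sa}. The radial reduction in Lemma \ref{lemH} follows the kernel estimates of Lee \cite{Lee} and Bamler \cite{Ba}. Proving uniform linear estimates by blow-up is standard in gluing constructions.

Throughout, $m=n-1$ and $E(g)=\Ric_g+mg$. Mean curvature is taken with respect to the outer normal. For a tensor, $O(\cdot)$ refers to its norm and to the norms of its derivatives of each order.

\section{Preliminaries}\label{sec2}

By \cite{CDLS}, after multiplying $\gamma$ by a constant, we have $g_+=dr^2+e^{2r}\gamma_r$ on an end $[1,\infty)\times\Sigma$, where $\gamma_r-\gamma$ and all its derivatives in $r$ and along $\Sigma$ are bounded by multiples of $e^{-2r}$. We extend $r$ continuously to the rest of $X$ with values in $[0,1]$. In particular,
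\begin{align}\label{asym}
g_+=dr^2+e^{2r}\gamma+O(e^{-r}).
\end{align}
By \cite[Theorem C and Proposition D]{Lee}, the essential spectrum of $P$ is $[m^2/4,\infty)$, and the elements of $Z$ are $O(e^{-\nu r})$ for every $\nu<m$. We fix an orthonormal basis $z_j$ of $Z$ with $Pz_j=\ell_jz_j$, $\ell_j\leq0$, and put
\begin{align*}
\Pi h=\sum_j\langle h,z_j\rangle_{L^2}\,z_j.
\end{align*}
This is defined whenever $|h|\leq Ce^{-\mu r}$ with $\mu>0$. Let $\ell_+>0$ be the bottom of the spectrum of $P$ on $Z^\perp$. On $\Hn$ we have $P\geq n-2\geq1$.

The DeTurck field of $g$ relative to $\tilde g$ is $W(g,\tilde g)^k=g^{ij}(\Gamma_{ij}^k-\tilde\Gamma_{ij}^k)$. Its linearization at $g=\tilde g$ is $\beta(h)=\operatorname{div}h-\frac12\nabla\tr h$. At $g_+$ we have $2E'(h)-L_{\beta(h)}g_+=Ph$.

Fix $p>n+2$. Gianniotis \cite[Theorem 3.1]{Gi} verified that the boundary operators $\beta(h)$, $H'(h)$ and the trace-free part of $h^T$ satisfy the complementing condition for $\partial_t-\Delta$. This condition is open, so Solonnikov's theory \cite{So} applies to any smooth system whose principal parts are close to these. The trace space is $W_p^{1-1/p,\,1/2-1/2p}$ for the first two operators and $W_p^{2-1/p,\,1-1/2p}$ for the third. Both are algebras. We use the following consequences.
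\begin{itemize}
\item On a compact manifold and a finite time interval, there is a unique solution in $W_p^{2,1}$ with zero initial value, for every source in $L^p$ and all boundary data in the trace spaces that vanish initially.
\item The $W^{2,1}_p$ norm of a solution on a backward parabolic cylinder is bounded by the norms of the data and the $C^0$ norm of the solution on a larger cylinder. The constant depends only on bounds for the coefficients. The analogous estimates of higher order hold.
\end{itemize}
Solutions of the nonlinear Ricci--DeTurck problem in $W^{2,1}_p$ are smooth after the initial time, and up to it if the compatibility conditions of all orders hold \cite[Theorem 1.1]{Gi}. Smooth solutions of \eqref{NRF}--\eqref{BC} are determined by their data \cite[Theorem 1.3]{Gi}.

\section{The boundary layer of the rotationally symmetric solutions}\label{sec3}

Let $\kappa$ be admissible. Let $\hat g(t)$ be the solution of \eqref{NRF}--\eqref{BC} that starts from the hyperbolic ball of radius $r_0$, with $\eta=\hat\eta$ and $\gamma=\gS$. We extend it as the stationary solution for $t\leq0$. By \cite[Lemma 2.1 and Theorem 3.3]{Li}, it exists for all time, and the warping function $b$ is a radial coordinate. So we can write
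\begin{align*}
\hat g=\frac{db^2}{1+b^2F}+b^2\gS,\qquad \rho=\log b\leq\rho_0(t).
\end{align*}
The tangential and radial sectional curvatures are $-F$ and $-F-\frac12F_\rho$. In this notation, \cite[Theorem 3.2]{Li} and the curvature bound in the proof of \cite[Theorem 3.3]{Li} state that
\begin{align}\label{Libound}
1\leq F\leq C,\qquad 0\leq F_\rho\leq C,
\end{align}
where $C$ depends only on $n$, $\sup\hat\eta$ and $\sup\hat\eta'$.

Under \eqref{NRF}, a fixed point of the ball moves with $\dot\rho=\frac12F_\rho+m(F-1)$. A direct computation gives, at fixed $\rho$,
\begin{align}
&F_t=(F+e^{-2\rho})F_{\rho\rho}-\tfrac12F_\rho^2+(m+(m+1)e^{-2\rho})F_\rho+2mF(1-F),\label{Feq}\\
&F=(\hat\eta/m)^2-e^{-2\rho_0},\qquad\rho_0'=\tfrac12F_\rho+m(F-1)\qquad\text{at }\rho=\rho_0(t).\label{Fbc}
\end{align}
For metrics $U^{-2}d\rho^2+e^{2\rho}dy^2$ with flat cross-section $\R^m$ and constant boundary mean curvature $mf_0$, the same computation holds with $F=U^2$ and without the terms $e^{-2\rho}$. It gives the Stefan problem
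\begin{align}
&U_t=U^2U_{\rho\rho}+mU_\rho+mU(1-U^2)&&\text{for }\rho<\rho_0(t),\label{Ueq}\\
&U=f_0,\qquad\rho_0'=f_0U_\rho+m(f_0^2-1)&&\text{at }\rho=\rho_0(t).\label{Ubc}
\end{align}

\begin{lem}\label{lemwave}
For each $f_0>1$, there are a unique $c>0$ and a unique function $f$ on $(-\infty,0]$, with $f'>0$ and $f(-\infty)=1$, such that $U=f(\rho-ct)$ and $\rho_0=ct$ solve \eqref{Ueq}--\eqref{Ubc}. For some $\lambda_*>0$, the functions $f(\sigma)-1$ and $f'(\sigma)$ are comparable to $e^{\lambda_*\sigma}$, and $f''/f'\to\lambda_*$ as $\sigma\to-\infty$. The function $\bar v=ff'+m(f^2-1)$ satisfies $\bar v(0)=c$, $\bar v'(0)>0$, and $\bar v<c$ for $\sigma<0$.
\end{lem}
\begin{proof}
The equation is $f^2f''+(m+c)f'+mf(1-f^2)=0$. For $c\geq0$ the point $(f,f')=(1,0)$ is a saddle. Its unstable exponent is the positive root $\lambda_*$ of $\lambda^2+(m+c)\lambda=2m$, which decreases with $c$. On the unstable branch with $f>1$ we have $f'>0$, because $f''>0$ wherever $f'=0$ and $f>1$. On this branch $f'$ is bounded as long as $f$ is, and there is no equilibrium with $f>1$. So the branch is a graph $f'=J_c(f)$ over $(1,\infty)$, with
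\begin{align*}
f^2J_c'=-(m+c)+mf(f^2-1)/J_c.
\end{align*}
By comparison, $J_c$ is decreasing in $c$, and it is continuous in $c$. Hence the boundary condition $c=f_0J_c(f_0)+m(f_0^2-1)$ has exactly one root, which is positive. The asymptotics are those of the unstable manifold. Finally,
\begin{align*}
\bar v'=\frac{f'}{f}(\bar v-c+mf^2)+m(f^2-1)
\end{align*}
is positive wherever $\bar v\geq c$. Since $\bar v(0)=c$, the last assertion follows.
\end{proof}

We record a barrier that depends only on the wave. Put $Q=m+c+2f^2f''/f'$. As $\sigma\to-\infty$, we have $Q/f^2\to m+c+2\lambda_*>\lambda_*+1$. Therefore
\begin{align*}
\bar q(\sigma)=\int_{-\infty}^\sigma f(s)^{-2}\exp\Big(-(\lambda_*+1)s-\int_s^\sigma Qf^{-2}\Big)ds
\end{align*}
is comparable to $e^{-(\lambda_*+1)\sigma}$. So for some $\delta_0\in(0,1)$,
\begin{align}\label{barrier}
f^2\bar q'+Q\bar q=e^{-(\lambda_*+1)\sigma}>0,\qquad(f^2\bar q'+Q\bar q)'\leq-\delta_0\bar q.
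\end{align}

We return to $\hat g$, and use the coordinate $r$ given by $b=\sinh r$. Then
\begin{align*}
\hat g=a^2dr^2+\sinh^2(r)\gS,\qquad a^2=\frac{\cosh^2r}{1+F\sinh^2r},\qquad r\leq R(t),
\end{align*}
where $R(0)=r_0$. Points move with speed $v=(\frac12F_\rho+m(F-1))\tanh r\geq0$, so
\begin{align}\label{hatflow}
\partial_t\hat g=-2E(\hat g)-L_{v\partial_r}\hat g,\qquad v(R(t),t)=R'(t).
\end{align}
From now on $\sigma=r-R(t)\leq0$.

\begin{lem}\label{lemest}
There are $\lambda,c_0\in(0,1)$ such that $R'\geq c_0$ for $t\geq1$, all derivatives of $R$ are bounded, and, in space and time and with respect to $g_{-1}$,
\begin{align*}
(a^2-1)dr^2=O(e^{\lambda\sigma}),\qquad v\partial_r=O(e^{\lambda\sigma}).
\end{align*}
The constants are uniform for $r_0$ bounded away from zero.
\end{lem}
\begin{proof}
By \eqref{Libound} and \eqref{Fbc}, $\rho_0'$ is bounded and
\begin{align*}
\rho_0'\geq(\hat\eta(t)^2-\hat\eta(0)^2)/m\geq2\kappa(t).
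\end{align*}
This gives $c_0$. Regard $F$ as a radial function of $\xi\in\R^{m+3}$, with $|\xi|=b$. Then \eqref{Feq} says that $F-1$ is annihilated by the linear operator
\begin{align*}
\partial_t-\Delta_\xi-F\xi^i\xi^j\partial_i\partial_j-(F+m-\tfrac12F_\rho)\,\xi\cdot\nabla+2mF.
\end{align*}
By \eqref{Libound}, this operator applied to $u=(\cosh r/\cosh R(t))^\lambda$ is at least $(2m-C\lambda)u$. For small $\lambda$ the maximum principle gives $F-1\leq Cu\leq Ce^{\lambda\sigma}$.

The equation is uniformly parabolic with bounded coefficients, in the variable $\xi$ near the origin and in the variable $\rho-\rho_0(t)$ elsewhere. The $W^{2,1}_p$ estimates for the Dirichlet problem show that $F_\rho$ is uniformly H\"older continuous. By \eqref{Fbc}, so is $\rho_0'$. Repeated use of the Schauder estimates now bounds all derivatives of $F$ and $\rho_0'$, and the linear equation gives $F-1=O(e^{\lambda\sigma})$. The lemma follows from the formulas for $a$ and $v$. Near the origin, note that $(a^2-1)dr^2=(1-F)(1+b^2F)^{-1}(d\cosh r)^2$.
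\end{proof}

\begin{thm}\label{thmwave}
Let $t_i\to\infty$, and let $r_0$ either be fixed or tend to infinity with $i$. Put $f_0=\lim\hat\eta(t_i)/m>1$, and let $f$, $c$, $\bar v$ be as in Lemma \ref{lemwave}. Then, smoothly on compact subsets of $\{(\sigma,t):\sigma\leq0\}$, the time translates by $t_i$ of $a$, $v$ and $R'$ converge to $1/f(\sigma)$, $\bar v(\sigma)$ and $c$.
\end{thm}
\begin{proof}
By Lemma \ref{lemest}, after translation, a subsequence of $\sqrt F$ converges to a solution $U$ of \eqref{Ueq}--\eqref{Ubc} defined for all $t\in\R$. It satisfies $U_\rho\geq0$ and $0\leq U-1=O(e^{\lambda(\rho-\rho_0)})$. Let $\mathcal S$ be the compact set of all such solutions with the same bounds, modulo translation in $\rho$. We show that $\mathcal S$ contains only the wave.

The functions $U_\rho$ and $U_t$ solve
\begin{align}\label{Ulin}
u_t=U^2u_{\rho\rho}+mu_\rho+(2UU_{\rho\rho}+m(1-3U^2))u.
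\end{align}
The strong maximum principle gives $U_\rho>0$ in the interior. The Hopf lemma, applied to the supersolution $f_0-U$, gives $U_\rho>0$ on the boundary. Fix $L$ so that the last coefficient in \eqref{Ulin} is at most $-m$ where $\rho-\rho_0\leq-L$.

Let $c^+$ be the supremum of $-U_t/U_\rho$ over $U\in\mathcal S$ and over the strip $-L\leq\rho-\rho_0\leq0$. By compactness it is attained by some $U$ at $t=0$. Then $u=U_t+c^+U_\rho$ is nonnegative on the strip. It is nonnegative everywhere, by the maximum principle for bounded solutions of \eqref{Ulin} on the rest of the domain.

We claim that $u$ has an interior zero at some time $t'\leq0$. If not, $u$ vanishes at the boundary at $t=0$, and $u_\rho<0$ there by the Hopf lemma. On the boundary $u=(c^+-\rho_0')U_\rho$, so $\rho_0'$ attains its maximum $c^+$ at $t=0$. Differentiating \eqref{Ubc} gives $0=\rho_0''(0)=f_0u_\rho$, a contradiction.

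Thus $u\equiv0$ for $t\leq t'$. So $U$ is a travelling wave for these times, and $c^+=c$ by Lemma \ref{lemwave}. The same argument applies to the infimum. Hence every $U\in\mathcal S$ satisfies $U_t+cU_\rho=0$ on the strip, and then everywhere.
\end{proof}

\section{The gauge-fixed flow with a modulated background}\label{sec4}

We fix $g_+$ and $\kappa$, and start the flow at a time $T$. We work in one of two regimes:
\begin{itemize}
\item[(I)] $T=0$, $r_0$ is large, and $f_0=1+\kappa(\infty)/m$;
\item[(II)] $r_0$ is fixed, $T$ is large, and $f_0=\coth r_0+\kappa(\infty)/m$.
\end{itemize}
In both regimes $R(T)$ is large, and all constants will be independent of it. Choose $\mu$ and then $\delta$ with
\begin{align}\label{constants}
0<\mu\leq\min\Big\{\frac14,\frac1{2f_0^2},\frac{\delta_0}{4c}\Big\},\qquad0<\delta<\min\Big\{\mu,\ell_+,\frac{\delta_0}4,\frac{\lambda c_0}8\Big\}.
\end{align}
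On $\Omega=\bigcup_{t\geq T}M_{R(t)}\times\{t\}$ we use the weight $w$, and we let $\epsilon_T$ denote a small parameter:
\begin{align*}
w=e^{-\mu r-\delta(t-T)}\leq1,\qquad\epsilon_T=e^{-\lambda R(T)/4}.
\end{align*}
Since $R(t)\geq R(T)+c_0(t-T-1)$, we have
\begin{align}\label{minbound}
\min\{e^{\lambda\sigma},e^{-r}\}\leq e^{\lambda\sigma/2-r/2}\leq e^{-\mu r-\lambda R(t)/4}\leq C\epsilon_Tw.
\end{align}

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,-2]$ and $\zeta=1$ on $[-1,\infty)$. Put $\chi=\zeta(r-4)$, $\chi_0=1-\zeta(\sigma)$, and
\begin{align*}
G=g_++\chi(a^2-1)dr^2,\qquad V=-\chi v\,\partial_r.
\end{align*}
Near a point $o$ of the end we use the coordinates $(\sigma,y,t)$, where $y=e^{r(o)}x$ and $x$ are normal coordinates of $\gamma$. On the rest of $X$ we use finitely many fixed charts. In these charts the lateral boundary of $\Omega$ is $\{\sigma=0\}$, and $G$, $G^{-1}$, $V$ have uniformly bounded derivatives.

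Let $\cX$ be the space of symmetric $2$-tensors on $\Omega$ for which the $W_p^{2,1}$ norms on unit parabolic cylinders in these charts are bounded by a multiple of $w$. The least such multiple is the norm. Define $\cY$ in the same way for quadruples consisting of a source in $L^p$ and three boundary data in the trace spaces of Section \ref{sec2}. Let $\cX_0$ consist of the tensors that vanish at $t=T$, and $\cY_0$ of the quadruples whose boundary data vanish at $t=T$. We extend elements of $\cX_0$ and $\cY_0$ by zero to earlier times. Put
\begin{align*}
N(h,t)=\sup_{\Omega\cap\{\text{time}\,\leq\, t\}}|h|/w.
\end{align*}

Multiplying the cross-section of the wave by a constant gives another solution. To absorb this neutral mode, we feed the boundary trace of $h$ back into the background. Fix an even function $\varrho\in C_c^\infty(\R)$ with $\int_{\R^m}\varrho(|y|)dy=1$. For $h\in\cX$, define $\varphi=\varphi[h]$ by
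\begin{align}
\theta(x,t)&=\frac1{2m}\tr_{e^{2R(t)}\gamma}h^T\big|_{r=R(t)},\nonumber\\
\psi(x,t)&=\zeta(t-T-3)\int_\Sigma\varrho\big(e^{R(t)}d_\gamma(x,x')\big)\,\theta(x',t)\,e^{mR(t)}dv_\gamma(x'),\nonumber\\
\varphi(r,x,t)&=\int_T^t\zeta(r-R(\tau))\,\psi(x,\tau)\,d\tau.\label{phi}
\end{align}
The function $\varphi$ is linear in $h$, and it vanishes if $t\leq T+1$ or $r\leq R(T)-2$. Its time derivative is supported in $\{\sigma\geq-2\}$.

\begin{lem}\label{lemphi}
At time $t$ we have $|\varphi|\leq Ce^{-\mu R(T)}N(h,t)$ and, for $k\geq0$,
\begin{align*}
|\nabla^{k+1}\varphi|+|\nabla^k\varphi_t|\leq C_kN(h,t)\min\{e^{-\mu r},\,e^{-\lambda\sigma/4}w\}.
\end{align*}
\end{lem}
\begin{proof}
We may assume $N(h,t)=1$. Then $|\theta(\cdot,\tau)|\leq Ce^{-\mu R(\tau)-\delta(\tau-T)}$ for $\tau\leq t$, which gives the first bound. In \eqref{phi} put $s=r-R(\tau)$. Only $s\geq-2$ and $\tau\geq T+1$ contribute. There $d\tau\leq|ds|/c_0$ and $t-\tau\leq(s-\sigma)/c_0$. Hence
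\begin{align*}
|\theta(\cdot,\tau)|\leq Ce^{(\mu+\delta/c_0)s}\min\{e^{-\mu r},\,e^{-\delta\sigma/c_0}w(r,t)\}.
\end{align*}
Each unit tangential derivative $e^{-r}\partial_x$ of $\psi(\cdot,\tau)$ contributes a factor $Ce^{-s}$. An $r$-derivative falls on $\zeta$ and restricts the integral to $|s|\leq2$. Since $\mu+\delta/c_0<1$ and $\delta/c_0<\lambda/4$, the bound for $\nabla^{k+1}\varphi$ follows. The bound for $\varphi_t=\zeta(\sigma)\psi$ is immediate.
\end{proof}

For small $h$, let $\Phi_t(r,x)=(r+\varphi(r,x,t),x)$. This is a diffeomorphism of $M_{R(t)}$ onto its image in $X$. Set
\begin{align*}
G_\varphi=\Phi_t^*g_++\chi(a^2-1)dr^2.
\end{align*}
Suppose we are given a smooth tensor $\hat h$ and smooth boundary data $\gamma(t)$, $\eta$, which equal $0$, $\gamma$, $\hat\eta$ for $t\geq T+1$. We say that they have \emph{size at most $\epsilon$} if
\begin{align*}
\|\hat h\|_\cX+e^{\mu R(T)}\big(\|\gamma(t)-\gamma\|_{C^2(\Sigma\times[T,T+1])}+\|\eta-\hat\eta\|_{C^2(\Sigma\times[T,T+1])}\big)\leq\epsilon.
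\end{align*}
With $\varphi=\varphi[h]$, $g=G_\varphi+h$ and $W=W(g,G_\varphi+\hat h)$, define
\begin{align}\label{F}
\cF(h)=\Big(\partial_tg+2E(g)-L_{W+V}\,g,\ \ W,\ \ H(g)-\eta,\ \ g^T-\frac{\tr_\gamma g^T}{\tr_\gamma\gamma(t)}\gamma(t)\Big).
\end{align}
The last three entries are evaluated on $\{\sigma=0\}$. We will solve $\cF(h)=0$.

Let $\cA$ be the derivative of $\cF$ at $h=0$ for the data of size zero. Then
\begin{align*}
\cA h=\mathcal Lh+\mathcal K\varphi[h],
\end{align*}
where $\mathcal L$ is the linearized Ricci--DeTurck boundary problem at $G$, with the transport term $-L_Vh$, and $\mathcal K\varphi$ is the linearization in $\varphi$.

\begin{lem}\label{lemF}
{\rm(a)} On a unit cylinder ending at time $t$, the norm of $\mathcal K\varphi[h]$ is at most $C(e^{\lambda\sigma/2}+\epsilon_T)\,w\,N(h,t)$.

{\rm(b)} For data of small size $\epsilon$, the map $\cF$ is $C^1$ from a ball of uniform radius in $\cX$ to $\cY$, and
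\begin{align*}
\|\cF(0)\|_\cY\leq C(\epsilon+\epsilon_T),\qquad\|D\cF(h)-\cA\|\leq C(\epsilon+\|h\|_\cX).
\end{align*}
\end{lem}
\begin{proof}
Consider first the data of size zero. Let $\mathcal E(\varphi)$ be the right side of \eqref{F} with $g=G_\varphi$, so that $W=0$. In each chart it is a smooth function of $\varphi$ and of finitely many of the derivatives in Lemma \ref{lemphi}, which we denote by $D\varphi$. Its boundary entries involve no time derivative, so that lemma also controls their trace norms. This function has two properties.

First, it is $O(e^{\lambda\sigma})$, together with its derivatives in the variables $(\varphi,D\varphi)$. For $\sigma\geq-2$ this only asserts boundedness. For $\sigma\leq-2$ we have $\varphi_t=0$, so $\Phi_t^*g_+$ is a stationary Einstein metric, and the claim follows from Lemma \ref{lemest}.

Second, when $D\varphi=0$ it is $O(e^{-r})$, together with its derivatives in $\varphi$. Indeed, by \eqref{asym}, for constant $\varphi$ and $r\geq3$ the metric $G_\varphi$ has the form $a^2dr^2+e^{2r}\gamma'+O(e^{-r})$ with $\gamma'=e^{2\varphi}\gamma$. The exact solution $\hat g$ of \eqref{hatflow} has the same form with $\gamma'=\frac14\gS$. For the metric $a^2dr^2+e^{2r}\gamma'$, the equations, written in an orthonormal frame, depend on $\gamma'$ only through a curvature term of size $e^{-2r}$.

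By \eqref{minbound}, when $D\varphi=0$, both $\mathcal E$ and its derivatives in $\varphi$ are therefore $O(\epsilon_Tw)$. By Lemma \ref{lemphi}, $e^{\lambda\sigma}|D\varphi|\leq Ce^{\lambda\sigma/2}wN(h,t)$, while $|\varphi|+|D\varphi|\leq CN(h,t)$. Taylor's formula now gives (a). It also shows that $\|\mathcal E(0)\|_\cY\leq C\epsilon_T$, and that $h\mapsto\mathcal E(\varphi[h])$ has uniformly bounded second derivative.

The difference $\cF(h)-\mathcal E(\varphi)$ vanishes when $h=0$, for any $\varphi$. It is quasilinear in $h$, with coefficients depending smoothly on $(\varphi,D\varphi)$. Since $p>n+2$ and $w\leq1$, it also has uniformly bounded second derivative. Data of size $\epsilon$ change $\cF$ only for $t\leq T+1$, where $\varphi=0$, and change $\cF(0)$ and $D\cF$ by at most $C\epsilon$. This proves (b).
\end{proof}

To handle $Z$, fix $\Lambda$ with $\Lambda+\ell_j\geq1$ for all $j$, and put
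\begin{align*}
\cA_\Lambda h=\cA h+\big(\Lambda\chi_0\Pi(\chi_0h),0,0,0\big).
\end{align*}
At time $t$, the new term is bounded by $CN(h,t)e^{-\mu r-r}e^{-\delta(t-T)}=CN(h,t)e^{-r}w$.

\begin{lem}\label{lemgrowth}
There are $C,\tau_0>0$ such that, for $h\in\cX_0$ on a finite time interval $[T,T']$ and $t+\tau_0\leq T'$,
\begin{align*}
\|h\|_\cX\leq C\big(N(h,T')+\|\cA_\Lambda h\|_\cY\big),\qquad N(h,t+\tau_0)\leq2N(h,t)+C\|\cA_\Lambda h\|_\cY.
\end{align*}
\end{lem}
\begin{proof}
Up to time $t$, the term $(\cA_\Lambda-\mathcal L)h$ is bounded in $\cY$ by $CN(h,t)$. So the local estimates for $\mathcal L$ give the first inequality. Functions in $W^{2,1}_p$ are H\"older continuous in time with exponent $\frac12$. Applying the first inequality on $[T,t+\tau_0]$, we get
\begin{align*}
N(h,t+\tau_0)\leq(1+C\tau_0)N(h,t)+C\tau_0^{1/2}\big(N(h,t+\tau_0)+\|\cA_\Lambda h\|_\cY\big).
\end{align*}
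Now take $\tau_0$ small.
\end{proof}

\section{Ancient solutions of the linearized flow}\label{sec5}

The operator $\cA_\Lambda$ has three limits as $R(T)\to\infty$: at the boundary, in the intermediate region, and on compact subsets of $X$. We prove a Liouville theorem for each. In this section $t\leq0$ and $w=e^{-\mu r-\delta t}$.

The limit at the boundary lives on $\{(r,y,t):\sigma=r-ct\leq0,\ y\in\R^m\}$, with
\begin{align*}
\bar g=f(\sigma)^{-2}dr^2+e^{2r}dy^2,\qquad\bar V=-\bar v(\sigma)\partial_r,\qquad\partial_t\bar g=-2E(\bar g)+L_{\bar V}\bar g.
\end{align*}
Given $h$ with $|h|\leq Cw$, let $\theta=\frac1{2m}\tr_{\bar g}h^T$ on the boundary, and let $\psi$ be its convolution with $e^{mct}\varrho(e^{ct}|y|)$. Define $\varphi$, up to an additive constant, by
\begin{align}\label{philim}
\varphi_t=\zeta(\sigma)\psi,\qquad d\varphi=\int_{-\infty}^td\big(\zeta(r-c\tau)\psi(y,\tau)\big)\,d\tau,
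\end{align}
where $d$ is the spatial differential. As in Lemma \ref{lemphi}, the integral converges, and the derivatives of $\varphi$ listed there are bounded by multiples of $e^{-\lambda\sigma/4}w$. With $u=h+2\,d\varphi\,dr+2\varphi e^{2r}dy^2$, the limit system is
\begin{align}
&\partial_tu+2E'(u)-L_{\bar V}u=L_{\beta(h)}\bar g,\label{lim1}\\
&\beta(h)=0,\qquad H'(u)=0,\qquad u^T\text{ is a multiple of }dy^2\qquad\text{on }\{\sigma=0\}.\label{lim2}
\end{align}
Here $E'$, $H'$ and $\beta$ are taken at $\bar g$. Constants $\varphi$ drop out of this system. As in Lemma \ref{lemF}, the derivatives of $\varphi$ enter with coefficients $O(e^{\lambda\sigma})$.

\begin{thm}\label{thmLiouville}
If $h\in W^{2,1}_{p,loc}$ solves \eqref{philim}--\eqref{lim2} for $t\leq0$ and $|h|\leq Cw$, then $h=0$.
\end{thm}
\begin{proof}
The function $\psi$ is smooth in $y$, and it has as many time derivatives as $h$ has on the boundary. So the local estimates show inductively that $h$ is smooth and $h=O(w)$.

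\emph{Step 1: $h$ is independent of $y$.} The system is invariant under translations in $y$. So every derivative $h^{(k)}$ of order $k$ in $y$ is again a solution. Since the vectors $e^{-r}\partial_{y^\alpha}$ have unit length and $r\leq ct$, we have
\begin{align*}
|h^{(k)}|\leq C_ke^{kr}w\leq C_ke^{kct}w.
\end{align*}
The proof of Lemma \ref{lemgrowth} applies to the limit system. It gives a constant $\tau_0$, independent of $k$, with $N(h^{(k)},t)\leq2N(h^{(k)},t-\tau_0)$. Hence, for every $l\in\mathbb N$,
\begin{align*}
N(h^{(k)},0)\leq2^lC_ke^{-kcl\tau_0}.
\end{align*}
If $kc\tau_0>\log2$, we let $l\to\infty$ and get $h^{(k)}=0$. So $h$ is a polynomial in $y$. As it is bounded in $y$, it is independent of $y$.

It follows that $\psi=\theta(t)$ and $\varphi=\varphi(r,t)$. The system commutes with $O(m)$, so it splits into a trace-free tangential part, a mixed part and a scalar part. Only the scalar part involves $\varphi$.

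\emph{Step 2: the trace-free part vanishes.} Let $\Box=\partial_t-\bar V-\Delta_{\bar g}$, acting on functions. We have $\Box r=-m$ and $|\nabla r|=f\leq f_0$. By \eqref{constants},
\begin{align*}
\Box e^{-2\mu(r+t)}=2\mu(m-1-2\mu f^2)e^{-2\mu(r+t)}\geq0.
\end{align*}
Suppose that $0\leq\xi\leq Cw^2$, $\Box\xi\leq0$, and $\xi=0$ on the boundary. Comparison from a time $t_0$ gives $\xi\leq Ce^{2(\mu-\delta)t_0}e^{-2\mu(r+t)}$. Letting $t_0\to-\infty$, we obtain
\begin{align}\label{xi}
\xi=0.
\end{align}
Write the trace-free part as $e^{2r}S_{\alpha\beta}(r,t)dy^\alpha dy^\beta$. For a diagonal metric with tangential coefficients $e^{2u_\alpha(r,t)}$, the flow reads $(\partial_t-\bar V-\Delta)u_\alpha=-m$. Linearizing the equation for $u_\alpha-u_\beta$ and using the $O(m)$ symmetry, we find $\Box S_{\alpha\beta}=0$. On the boundary $S=0$. So \eqref{xi} applies to $|S|^2$.

\emph{Step 3: the scalar part.} Write the scalar parts of $u$ and $h$ as
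\begin{align*}
2Af^{-2}dr^2+2Be^{2r}dy^2,\qquad2A_hf^{-2}dr^2+2B_he^{2r}dy^2.
\end{align*}
Then $A=A_h+f^2\varphi_r$ and $B=B_h+\varphi$. The scalar part of $u$ is an infinitesimal deformation of the wave through metrics with flat cross-sections. The extra gauge field $\beta(h)$ vanishes on the boundary, and \eqref{Ueq}--\eqref{Ubc} do not depend on the radial gauge. So the variations of $U$ at fixed $\rho$ and of $\rho_0$, namely
\begin{align*}
\dot U=f(B_r-A)-f'B,\qquad\dot\rho_0=B(ct,t),
\end{align*}
solve the linearization of \eqref{Ueq}--\eqref{Ubc}.

By \eqref{philim} and $\zeta'=0$ on $[0,\infty)$,
\begin{align}\label{phib}
\frac d{dt}\varphi(ct,t)=\theta(t),\qquad|\theta(t)|\leq Ce^{-(\mu c+\delta)t}.
\end{align}
Integrating this, and then integrating $\varphi_r$, we get $|\varphi|\leq Ce^{-\lambda\sigma/4}w$. The contribution of $\varphi$ to $\dot U$ is $f(1-f^2)\varphi_r-f'\varphi$, and $f-1=O(e^{\lambda\sigma})$. Therefore $|\dot U|+|\dot U_r|\leq Cw$.

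Put $\omega=-\dot U/f'$, as a function of $(\sigma,t)$. The derivative $f'(\rho-ct)$ also solves \eqref{Ulin}, so
\begin{align*}
\omega_t=f^2\omega_{\sigma\sigma}+Q\omega_\sigma.
\end{align*}
At $\sigma=0$, the linearization of \eqref{Ubc} reads $\dot U+f'\dot\rho_0=0$ and $\dot\rho_0'=f_0(\dot U_\sigma+f''\dot\rho_0)$. Equivalently,
\begin{align*}
\omega=\dot\rho_0,\qquad\omega_t=-f_0f'\omega_\sigma\qquad\text{at }\sigma=0.
\end{align*}
Thus $q=\omega_\sigma$ satisfies
\begin{align*}
q_t=(f^2q_\sigma+Qq)_\sigma,\qquad f^2q_\sigma+(Q+f_0f')q=0\quad\text{at }\sigma=0,
\end{align*}
and $|q|\leq Ce^{-(\lambda_*+\mu)\sigma-(\mu c+\delta)t}$. By \eqref{barrier}, $e^{-\delta_0t}\bar q$ is a positive supersolution of this problem, strictly so at the boundary. Also $q/\bar q\to0$ as $\sigma\to-\infty$. Comparison from a time $t_0$ gives
\begin{align*}
|q|\leq Ce^{(\delta_0-\mu c-\delta)t_0}e^{-\delta_0t}\bar q.
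\end{align*}
Since $\mu c+\delta<\delta_0$, letting $t_0\to-\infty$ gives $q=0$. So $\omega$ is constant. Adding a constant to $\varphi$ adds the same constant to $\omega$, so we may assume that $\omega=0$.

Now $0=\dot\rho_0=\theta+\varphi(ct,t)$, and \eqref{phib} gives $\theta'=-\theta$. The bound in \eqref{phib}, with $\mu c+\delta<1$, forces $\theta=0$. Hence $\varphi=0$ and $u=h$. Finally, $\dot U=0$ says that the scalar part of $h$ is $L_{B\partial_r}\bar g$, and $B=0$ on the boundary.

\emph{Step 4: the gauge part vanishes.} The mixed part of $h$ is the Lie derivative of $\bar g$ along $Y^\alpha\partial_{y^\alpha}$, where $Y^\alpha=-\int_r^{ct}e^{-2s}h_{r\alpha}(s,t)\,ds$. So $h=L_Y\bar g$ with $Y=B\partial_r+Y^\alpha\partial_{y^\alpha}$. This field vanishes on the boundary, and $|Y|\leq Cw$. We have $\beta(L_Y\bar g)=\Delta Y+\Ric(Y)$. By the naturality of $E$, equation \eqref{lim1} says that
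\begin{align*}
\partial_tY-[\bar V,Y]-\Delta Y-\Ric(Y)
\end{align*}
is a Killing field at each time. It vanishes on the boundary, because there $Y=0$, $\bar V=-c\partial_r$ and $\beta(h)=0$. A Killing field that vanishes on a hypersurface is zero. Using the evolution of $\bar g$, we obtain
\begin{align*}
\Box|Y|^2=-2|\nabla Y|^2-2m|Y|^2\leq0.
\end{align*}
By \eqref{xi}, $Y=0$. Hence $h=0$.
\end{proof}

In the next lemma, $\Hn$ is $\R\times\R^m$ with the metric $dr^2+e^{2r}dy^2$.

\begin{lem}\label{lemH}
If $\partial_th+Ph=0$ on $\Hn\times(-\infty,0]$ and $|h|\leq Ce^{-\delta t}(e^{-\mu r}+e^{-(m-\mu)r})$, then $h=0$.
\end{lem}
\begin{proof}
Fix a point $o$ and a time $t_1$. Let $s$ be the distance from $o$. Average over the stabilizer $O(n)$ of $o$:
\begin{align*}
K=\int_{O(n)}(\iota\cdot h)\otimes(\iota\cdot h(o,t_1))\,d\iota.
\end{align*}
This is an invariant solution with values in $S^2T^*\Hn\otimes S^2T_o^*\Hn$. Its trace at $(o,t_1)$ is $|h(o,t_1)|^2$. The functions $e^{-\mu r}$ and $e^{-(m-\mu)r}$ are eigenfunctions of the Laplacian with the same eigenvalue. Since $\mu<m/2$, their means over the sphere of radius $s$ are at most $Ce^{-\mu s}$. So $|K|\leq Ce^{-\mu s-\delta t}$.

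By parallel transport along a ray, regard $K(s,t)$ as an endomorphism of $S^2T_o^*\Hn$. Let $S_1,\dots,S_m$ be the infinitesimal rotations in the coordinate planes that contain the ray. The corresponding Killing fields have length $\sinh s$, and their covariant derivatives act by $\cosh(s)S_\alpha$. By invariance, the tangential part of $\Delta K$ is therefore
\begin{align*}
\sinh^{-2}(s)\sum_\alpha\big(\cosh^2(s)S_\alpha^2K-2\cosh(s)S_\alpha KS_\alpha+KS_\alpha^2\big).
\end{align*}
Hence, for $s\geq1$,
\begin{align*}
K_t=K_{ss}+m\coth(s)K_s-\mathcal IK+O(e^{-s})K,\qquad\mathcal I=-\sum_\alpha S_\alpha^2-2\mathring{\mathrm{Rm}}.
\end{align*}
The symmetric endomorphism $\mathcal I$ has the eigenvalues $0$, $m+1$ and $2m$ on the trace-free tangential, mixed and scalar tensors. So $|K|$ is a subsolution of $\partial_t-\partial_s^2-m\coth(s)\partial_s-Ce^{-s}$.

Since $\delta<\mu<\mu(m-\mu)$, the functions $e^{-(m-\mu)s-\delta t}$ and $e^{-\mu s-\mu t}$ are supersolutions for $s\geq s_0$, if $s_0$ is large. Comparison on $[s_0,\infty)\times[t_0,0]$ gives
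\begin{align*}
|K|\leq Ce^{-(m-\mu)s-\delta t}+Ce^{(\mu-\delta)t_0}e^{-\mu s-\mu t}.
\end{align*}
Letting $t_0\to-\infty$, we find $\|K(t)\|_{L^2}\leq Ce^{-\delta t}$. As $P\geq1>\delta$, this forces $K=0$. So $h(o,t_1)=0$.
\end{proof}

\begin{lem}\label{lemX}
If $\partial_th+Ph+\Lambda\Pi h=0$ on $X\times(-\infty,0]$ and $|h|\leq Cw$, then $h=0$.
\end{lem}
\begin{proof}
Local estimates and the decay of $z_j$ justify integration by parts. So $\langle h,z_j\rangle$ is a multiple of $e^{-(\Lambda+\ell_j)t}$. It is also bounded by $Ce^{-\delta t}$ for $t\leq0$, and so it vanishes. Thus $\Pi h=0$.

Put $w_i=e^{-\delta t}(e^{-(m-\mu)r}+i^{-1}e^{-\mu r})$ and $N_i=\sup|h|/w_i<\infty$. Suppose that $N_i\to\infty$. Choose $(o_i,t_i)$ at which $|h|\geq N_iw_i/2$. Since $|h|\leq Cw$, we must have $r(o_i)\to\infty$. Recentre at $(o_i,t_i)$ and divide $h$ by $N_iw_i(o_i,t_i)$. By local estimates, a subsequence converges to a nonzero solution on $\Hn$ with the bound in Lemma \ref{lemH}. This is impossible.

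So $N_i$ is bounded, and $|h|\leq Ce^{-(m-\mu)r-\delta t}$. Then $h(t)\in L^2\cap Z^\perp$ and $\|h(t)\|_{L^2}\leq Ce^{-\delta t}$. Since $\delta<\ell_+$, we conclude that $h=0$.
\end{proof}

\section{Long-time existence}\label{sec6}

We return to the notation of Section \ref{sec4}.

\begin{lem}\label{leminv}
If $R(T)$ is large, then $\cA_\Lambda:\cX_0\to\cY_0$ is invertible, with uniformly bounded inverse.
\end{lem}
\begin{proof}
We first show that $\|h\|_\cX\leq C\|\cA_\Lambda h\|_\cY$ for $h\in\cX_0$ on finite intervals $[T,T']$, with $C$ independent of $T'$. Suppose not. By Lemma \ref{lemgrowth}, there is a sequence with
\begin{align*}
R_i(T_i)\to\infty,\qquad N(h_i,T_i')=1,\qquad\|\cA_\Lambda h_i\|_\cY\to0,\qquad\|h_i\|_\cX\leq C.
\end{align*}
Choose $(o_i,t_i)$ at which $|h_i|\geq w/2$. The second inequality of Lemma \ref{lemgrowth} shows that $t_i-T_i\to\infty$. Translate $t_i$ to $0$ and divide $h_i$ by $w(o_i,t_i)$. In each of the three cases below, a subsequence converges locally uniformly, and weakly in $W^{2,1}_{p,loc}$, to a nonzero tensor $h$. It is defined for $t\leq0$ and satisfies $|h|\leq Ce^{-\mu r-\delta t}$.

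Suppose that $\sigma(o_i,t_i)$ is bounded. We use the coordinates $r-R_i(t_i)$ and $y=e^{R_i(t_i)}x$. By Theorem \ref{thmwave}, $G\to\bar g$ and $V\to\bar V$. The term containing $\Pi$ tends to zero. The derivatives of $\varphi[h_i]$ converge to those in \eqref{philim} by dominated convergence, using the bounds in the proof of Lemma \ref{lemphi}. The undifferentiated $\varphi$ in $\mathcal K\varphi$ contributes at most $C\epsilon_{T_i}w$. So $h$ solves \eqref{lim1}--\eqref{lim2}, which contradicts Theorem \ref{thmLiouville}.

Suppose that $\sigma(o_i,t_i)\to-\infty$ and $r(o_i)\to\infty$. Then $G$ converges to the hyperbolic metric and $V\to0$. The term containing $\Pi$ tends to zero, and so does $\mathcal K\varphi$, by Lemma \ref{lemF}(a). This contradicts Lemma \ref{lemH}.

Suppose that $r(o_i)$ is bounded. Then $G\to g_+$, while $V$ and $\mathcal K\varphi$ tend to zero. By dominated convergence, $\Pi(\chi_0h_i)\to\Pi h$. This contradicts Lemma \ref{lemX}, and the estimate is proved.

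On a finite interval, $\mathcal L:\cX_0\to\cY_0$ is invertible. The operator $\cA_\Lambda-\mathcal L$ is compact, because it is bounded by the $C^0$ norm. So $\cA_\Lambda$ has index zero, and it is invertible by the estimate. The value of $\cA_\Lambda h$ at time $t$ involves $h$ only up to time $t$. Hence the solutions on different intervals agree, and we may let $T'\to\infty$.
\end{proof}

Let $\cX_Z$ be the space of $h\in\cX$ with $h|_{t=T}\in\chi_0Z$.

\begin{lem}\label{lemright}
If $R(T)$ is large, then $\cA:\cX_Z\to\cY_0$ has a uniformly bounded right inverse $\mathcal R$.
\end{lem}
\begin{proof}
For $\xi\in\cY_0$, let $h_1=\cA_\Lambda^{-1}\xi$ and $\alpha_j(t)=\langle\chi_0h_1,z_j\rangle$. Then $|\alpha_j|\leq Ce^{-\delta(t-T)}\|\xi\|_\cY$. Since $\ell_j\leq0$, the functions
\begin{align*}
b_j(t)=-\Lambda\int_t^\infty e^{\ell_j(\tau-t)}\alpha_j(\tau)\,d\tau
\end{align*}
obey the same bound, and $b_j'+\ell_jb_j=\Lambda\alpha_j$. Let $h_2=\chi_0\sum_jb_jz_j\in\cX_Z$. It vanishes near the boundary, so $\varphi[h_2]=0$. By Lemma \ref{lemest}, $\cA h_2$ differs from $\Lambda\chi_0\Pi(\chi_0h_1)$ by at most $Ce^{\lambda\sigma}e^{-r}w\|\xi\|_\cY$. Therefore
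\begin{align*}
\|\cA(h_1+h_2)-\xi\|_\cY\leq C\epsilon_T\|\xi\|_\cY.
\end{align*}
A Neumann series completes the proof.
\end{proof}

\begin{thm}\label{thmexist}
There is $\epsilon>0$ such that the following holds when $R(T)$ is large. Let $g_0$ be a smooth metric on $M_{R(T)}$ with $|\nabla^j(g_0-G(T))|\leq\epsilon e^{-\mu r}$ for $j\leq2$. Let $\gamma(t)$, $\eta$ be boundary data of size at most $\epsilon$, with $[g_0^T]=[\gamma(T)]$ and $H(g_0)=\eta(\cdot,T)$. Then, for a suitable $\hat h$, there are $h\in\cX$ and $z\in Z$ with
\begin{align*}
\cF(h)=0,\qquad(G+h)|_{t=T}=g_0+\chi_0z,\qquad\|h\|_\cX\leq C(\epsilon+\epsilon_T).
\end{align*}
The tensor $h$ is smooth for $t>T$, and $h=O(w)$ for $t\geq T+2$. If $g_0$ is the initial value of a smooth short-time solution of \eqref{NRF} with these boundary data, then $h$ can be taken smooth up to $t=T$.
\end{thm}
\begin{proof}
Transport $g_0-G(T)$ to $M_{R(t)}$ by radial diffeomorphisms with bounded derivatives, and cut off in time. This gives a smooth $\hat h$, supported in $t\leq T+1$, with $\hat h|_{t=T}=g_0-G(T)$ and $\|\hat h\|_\cX\leq C\epsilon$.

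For small $h'\in\cX_Z$ we have $\cF(\hat h+h')\in\cY_0$. Indeed, at $t=T$ and near the boundary, both the metric and its DeTurck background equal $g_0$. By Lemmas \ref{lemF} and \ref{lemright}, the map
\begin{align*}
\xi\mapsto\xi-\cF(\hat h+\mathcal R\xi)
\end{align*}
is a contraction of a ball of radius $C(\epsilon+\epsilon_T)$ in $\cY_0$. Its fixed point gives $h=\hat h+\mathcal R\xi$.

The function $\varphi$ is smooth in space and has one more time derivative than $h$. The bounds in the proof of Lemma \ref{lemF} hold for derivatives of every order. So smoothness and the estimate $h=O(w)$ follow from the local estimates by induction.

Suppose finally that a smooth short-time solution starts from $g_0$. Push it forward by the flow of $-V$. This gives a smooth solution $g_1$ of $\partial_tg_1=-2E(g_1)+L_Vg_1$ on $\Omega$ near $t=T$. Replace $\hat h$ by
\begin{align*}
\hat h+\zeta\big(-(t-T)/\tau\big)(g_1-G-\hat h).
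\end{align*}
The added term has second space derivatives and first time derivative bounded independently of $\tau$, and it is supported in $t\leq T+2\tau$. So it tends to zero in $\cX$ as $\tau\to0$, and we may run the argument above with this choice. Near $t=T$ the DeTurck background is now $g_1$, so $g_1$ itself solves the gauge-fixed problem there. Hence the compatibility conditions of all orders hold for $g_0$. They are unaffected by $\chi_0z$, which vanishes near the boundary. So $h$ is smooth up to $t=T$.
\end{proof}

\section{Convergence and the conformal infinity of the limit}\label{sec7}

Let $h$ be given by Theorem \ref{thmexist}, and let $g=G_\varphi+h$. On the boundary $W=0$, so $-(W+V)=R'\partial_r$ there. The flow of $-(W+V)$ therefore defines diffeomorphisms
\begin{align*}
\Psi_t:\overline M=M_{R(T)}\to M_{R(t)},\qquad t>T,
\end{align*}
which are the identity on $\Sigma$. If $h$ is smooth up to $t=T$, we normalize them by $\Psi_T=\mathrm{id}$. Otherwise we take $\Psi_{T+2}$ to be any radial diffeomorphism. The metrics $\Psi_t^*g(t)$ solve \eqref{NRF} with the given boundary data, and they start from $g_0+\chi_0z$.

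\begin{thm}\label{thmconv}
The solution $\Psi_t^*g(t)$ converges to $g_+$.
\end{thm}
\begin{proof}
The curvature is bounded, by Lemmas \ref{lemest} and \ref{lemphi} and the estimate $h=O(w)$. On each compact subset of $X$, the function $\varphi$ is independent of $t$ for large $t$. Its limit $\varphi_\infty$ is smooth and bounded, and it has small gradient. So $\Phi_\infty(r,x)=(r+\varphi_\infty,x)$ is a diffeomorphism of $X$, which extends continuously by the identity on $\Sigma$. Since $h$ and $a-1$ tend to zero locally,
\begin{align*}
g(t)\to\Phi_\infty^*g_+\quad\text{in }C^\infty_{loc}(X).
\end{align*}
It remains to study $\Psi_t$.

We have $W=O(w)$, and $W$ vanishes on the boundary. So $|W|\leq Ce^{-\delta t}\min\{1,|\sigma|\}$. Apply Theorem \ref{thmwave} with $r_0$ fixed, and Lemma \ref{lemwave}, for bounded $\sigma$, and apply Lemma \ref{lemest} for large $|\sigma|$. They give $c_1>0$ such that
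\begin{align*}
R'-\chi v\geq2c_1\min\{1,|\sigma|\}\quad\text{for large }t.
\end{align*}
Along a trajectory of $-(W+V)$ we thus have $\dot\sigma\leq-c_1\min\{1,|\sigma|\}$ for large $t$. So the trajectories that start in a compact subset of $M$ satisfy $\sigma\leq C-c_1t$. Along them $W+V$ decays exponentially in $t$, with all derivatives. Hence they remain in a compact subset of $X$, and $\Psi_t$ converges in $C^\infty_{loc}(M)$ to a map $\Psi_\infty$. On compact sets the maps $\Psi_t$ are uniformly bi-Lipschitz, so $\Psi_\infty$ is an injective local diffeomorphism.

To see that $\Psi_\infty$ is onto, fix $o\in X$. On the unit ball about $o$, the $C^1$ norm of $W+V$ decays exponentially in $t$. Hence, for large $t_1$, the trajectory that passes through $o$ at time $t>t_1$ stays in this ball during $[t_1,t]$. Its position at time $t_1$ converges as $t\to\infty$, and the trajectory through the limit point tends to $o$. So $\Psi_\infty:M\to X$ is a diffeomorphism, and
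\begin{align*}
\Psi_t^*g(t)\to\Theta^*g_+,\qquad\Theta=\Phi_\infty\circ\Psi_\infty.
\end{align*}

Finally, let $x\in\Sigma$ and let $t_1$ be large. The map $\Psi_{t_1}$ takes all points of $\overline M$ that are close enough to $x$ to points close to $(R(t_1),x)$. Afterwards $\dot r\geq-C|W|$, because $v\geq0$. So $r\geq R(t_1)-C$ for all $t\geq t_1$, with $C$ independent of $t_1$. The field $V$ is radial, so the $\Sigma$-component moves a $\gamma$-distance of at most $Ce^{-R(t_1)}$. Letting $t_1\to\infty$, we see that $\Theta$ extends continuously by the identity on $\Sigma$. The extension is a continuous bijection of compact Hausdorff spaces, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $r_0$ with $m\coth r_0<\eta$. Choose an admissible $\kappa$ with $\hat\eta(t)=\eta$ for $t\geq1$. We work in regime (II), with $g_0=G(T)$. Its boundary metric is conformal to $\gamma_{R(T)}$. In $C^2(\Sigma)$, both $\gamma_{R(T)}-\gamma$ and $H(g_0)-\eta$ are bounded by $Ce^{-2R(T)}$. Interpolate during $[T,T+1]$ from $(\gamma_{R(T)},H(g_0))$ to $(\gamma,\eta)$. For large $T$, the resulting boundary data have size at most $\epsilon$. Theorems \ref{thmexist} and \ref{thmconv} give a solution that converges to $g_+$. For $t\geq T+2$ it is smooth and has the boundary data $([\gamma],\eta)$. We restart it at that time, and identify $M_{R(T)}$ with $\overline X$ by a diffeomorphism that is the identity on $\Sigma$.
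\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In regime (I) we have $R(0)=r_0$ and $G(0)=g_+$. Apply Theorems \ref{thmexist} and \ref{thmconv}.
\end{proof}

\begin{Remark}
For the solutions in Theorem \ref{thmA}, the proof also describes the geometry near the boundary. Based at boundary points, the flow converges as $t\to\infty$ to the travelling wave with $f_0=\eta/m$. The volume of the boundary is $e^{(mc+o(1))t}$. Neither the wave nor its speed $c$ depends on $g_+$.
\end{Remark}

\section{The special case of the hyperbolic ball}\label{sec8}

\begin{proof}[Proof of Theorem \ref{thmC}]
The operator $P$ on $\Hn$ is invertible on the H\"older spaces with weight $e^{-r}$, by \cite[Theorem C]{Lee}, since $0<1<m$. The implicit function theorem, as in \cite{GL,Lee}, gives the Einstein metrics
\begin{align*}
g_\gamma=g_{-1}+\chi\sinh^2(r)(\gamma-\gS)+h_\gamma,\qquad h_\gamma=O(e^{-r}),
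\end{align*}
for smooth $\gamma$ near $\gS$. Given any $l$, there is $k$ such that $\sup e^r|\nabla^jh_\gamma|\to0$ for $j\leq l$ as $\gamma\to\gS$ in $C^k$. Thus $g_\gamma$ satisfies \eqref{asym} with the boundary metric $\frac14\gamma$.

We work in regime (II), with $g_+=g_{-1}$, for which $Z=0$. We keep the spaces $\cX$, $\cY$, the map $h\mapsto\varphi[h]$, and the operators $\cA$, $\mathcal R$ of this metric. In the definition of $\cF$, we replace $g_{-1}$ by $g_\gamma$ in $G_\varphi$, and we prescribe the class $[\gamma]$ for all times. The proof of Lemma \ref{lemF} uses only the Einstein equation and \eqref{asym}, with a fixed finite number of derivatives. So its bounds on $\cF(0)$ and on the second derivative of $\cF$ hold uniformly for $\gamma$ near $\gS$ in $C^k$, if $k$ is large. For data of size zero, $D\cF(0)-\cA$ tends to zero in norm as $\gamma\to\gS$ and $T\to\infty$.

The proofs of Theorems \ref{thmexist} and \ref{thmconv} therefore apply. They give $\epsilon_1>0$ and $T_1$ with the following property, for $T\geq T_1$ and $\gamma$ in a fixed neighbourhood of $\gS$. A smooth solution with boundary data $([\gamma],\hat\eta)$, whose value $g_1$ on $M_{R(T)}$ at time $T$ satisfies
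\begin{align}\label{close}
\big|\nabla^j\big(g_1-g_\gamma-\chi(a^2-1)dr^2\big)\big|\leq\epsilon_1e^{-\mu r},\qquad j\leq2,
\end{align}
continues for all time and converges to $g_\gamma$.

For $\gamma=\gS$ and $g_1=\hat g(T)$, the tensor in \eqref{close} is $(1-\chi)(a^2-1)dr^2$. It is supported in $r\leq3$, and it is $O(e^{-\lambda R(T)})$ by Lemma \ref{lemest}. Fix $T\geq T_1$ so large that \eqref{close} holds for $\hat g(T)$ with $\epsilon_1/2$ in place of $\epsilon_1$.

It remains to treat the finite interval $[0,T+1]$. There we solve
\begin{align*}
\partial_tg=-2E(g)+L_{W-v\partial_r}\,g,\qquad W=W(g,\hat g+\hat h),
\end{align*}
on $M_{R(t)}$, with $W=0$, $H(g)=\hat\eta$ and $[g^T]=[\gamma]$ on the boundary. Here $\hat h$ extends $g_0-g_{-1}$ as in the proof of Theorem \ref{thmexist}. The linearization at $\hat g$ is invertible, by Section \ref{sec2}. So the inverse function theorem gives a solution with initial value $g_0$, which tends to $\hat g$ in $W^{2,1}_p$ as $(g_0,\gamma)\to(g_{-1},\gS)$. It is smooth for $t>0$. By the local estimates of higher order, it tends to $\hat g$ in $C^2$ at time $T$. Hence \eqref{close} holds when $\epsilon$ is small. Pulling back by the flow of $v\partial_r-W$, and continuing from time $T$, we obtain the required solution.
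\end{proof}

\end{document}
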